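\documentclass[preprint,amsmath,amssymb,aps]{revtex4-1}
\usepackage{hyperref}
\newcommand{\ul}{\underline}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{The Exact Statistics of Spin Flips in the Kinetic Ising Model with Non-Reciprocity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The non-reciprocal kinetic Ising chain has been solved for correlation functions at one or two times. We solve it for entire histories. For arbitrary site-dependent couplings the spin flips, each labelled by the state of an adjacent bond, form a Pfaffian point process in spacetime with an explicit kernel. For the uniform infinite chain at any positive temperature, we find the large deviations of the number of flips of one spin in closed form. In particular, the probability that a spin has never flipped decays at a rate given by a complete elliptic integral, a formula which appears to be new even for Glauber's reciprocal model. This rate is below, equal to, or above the mean flip rate in the overdamped, critically damped and underdamped phases, respectively. At low temperature, any fixed non-reciprocal coupling halves its activation energy.
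\end{abstract}

\maketitle

Away from equilibrium, the influence of one degree of freedom on another need not be returned in kind. Non-reciprocal couplings of this sort drive new collective behavior in active matter, neural networks and spin systems~\cite{FHLV,FV,Avni}. Their effects are often invisible in a snapshot and only show up in the way a system moves. It is therefore valuable to have a many-body example in which the statistics of whole histories can be computed.

The natural candidate is Glauber's kinetic Ising chain~\cite{Glauber}. Godr\`eche solved a directed version for its magnetization, two-point correlation and response~\cite{Godreche}; see also~\cite{GL}. Weiderpass, Sharma and Sethi treated arbitrary uniform reciprocal and non-reciprocal couplings~\cite{WSS,WSS2}. They expressed the equal time correlators and the two-time two-point function through a single propagator, and identified overdamped, critically damped and underdamped phases.

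More is known from the description of domain walls as free fermions~\cite{Felderhof,GNS}. Multi-spin correlators at two times are available in the reciprocal chain~\cite{MS}. Wall positions at a fixed time form a Pfaffian point process, also for inhomogeneous rates~\cite{GPTZ,GTZ}. Without pair creation, this extends to positions at several times~\cite{TYZ,GPTZ}. Fermions also give the large deviations of quantities summed over the whole chain~\cite{JS,PS}, and of the power injected by a driven spin at zero temperature~\cite{FP}.

The history of one spin in the bulk is harder to describe. Its best known statistic is the persistence, the probability that the spin has not flipped by time $t$~\cite{BMS}. Derrida, Hakim and Pasquier found the decay $t^{-3/8}$ for the reciprocal chain at zero temperature~\cite{DHP}, and that problem has since been tied to Painlev\'e VI~\cite{DC}. At positive temperature the decay is exponential~\cite{CS}. We know of no previous exact value for the rate, with or without non-reciprocity.

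In this letter we first give the joint law of all the flips of all the spins, for couplings which may vary arbitrarily along the chain. We then turn to a single spin of the uniform chain, and find its persistence rate and the large deviations of its number of flips. Finally we use these formulas to compare the three phases. The proofs are in the appendices. They use the fermionic representation of~\cite{Felderhof,GNS}, together with a factorization of the flip operator, an exact evaluation of a defect determinant, and an estimate which controls the infinite chain at long times.

We place spins $s_j=\pm1$ on the integers, with local fields
\begin{align}
 h_j=\beta J_j(s_{j-1}+s_{j+1})+\beta K_j(s_{j-1}-s_{j+1})\,.
\end{align}
Time is continuous, and spin $j$ flips at the rate
\begin{align}\label{rate}
 w_j=\tfrac12(1-s_j\tanh h_j)=\tfrac12\big(1-a_js_{j-1}s_j-b_js_js_{j+1}\big)\,,
\end{align}
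where $a_j+b_j=\tanh2\beta J_j$ and $a_j-b_j=\tanh2\beta K_j$. We set $\gamma_*=\sup_j(|a_j|+|b_j|)\le1$. Bounded couplings at positive temperature give $\gamma_*<1$. The model of~\cite{WSS} is the uniform chain, for which
\begin{align}
 \gamma_e=a+b=\tanh2\beta J\,,\qquad \gamma_o=a-b=\tanh2\beta K\,.
\end{align}

Our solution has two inputs. The first is the propagator of the magnetization,
\begin{align}\label{M}
 G(t)=e^{tM}\,,\qquad M_{jk}=-\delta_{jk}+a_j\delta_{j-1,k}+b_j\delta_{j+1,k}\,.
\end{align}
The second is $r_{ij}(t)=\langle s_i(t)s_j(t)\rangle$, which satisfies $r_{ii}=1$ and obeys the linear equation $\dot r=Mr+rM^T$ off the diagonal. Both are explicit in the uniform chain~\cite{Godreche,WSS}. There $G_{jk}$ is a Bessel function of order $j-k$ times elementary factors, and for $i>j$ and an initial configuration $\sigma$,
\begin{align}\label{r}
 r_{ij}(t)=\zeta^{i-j}+\sum_{k>l}\big(\sigma_k\sigma_l-\zeta^{k-l}\big)\big(G_{ik}G_{jl}-G_{il}G_{jk}\big)\,,\qquad \zeta=\tanh\beta J\,.
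\end{align}

To describe histories, give each flip of spin $j$ the label $\epsilon=s_{j-1}s_j$, read just before the flip. Let $\mathcal N_j^\epsilon(t)$ count these flips up to time $t$. Introduce fields $A_j(t)$ and $C_j(t)$ whose contractions for $t\le t'$ are
\begin{align}\label{contraction}
\begin{aligned}
 \langle A_i(t)\,\Gamma_j(t')\rangle&=\sum_k\sgn\big(k-i+\tfrac12\big)\,r_{ik}(t)\,G_{jk}(t'-t)\,,\\
 \langle C_i(t)\,\Gamma_j(t')\rangle&=\sum_k\sgn\big(k-i-\tfrac12\big)\,r_{ik}(t)\,G_{jk}(t'-t)\,.
\end{aligned}
\end{align}
Here $\Gamma$ is either $A$ or $C$, and contractions are extended bilinearly. To the flip $(j,t,\epsilon)$ we attach the ordered pair of fields
\begin{align}\label{pair}
 \tfrac12\big(A_j+\epsilon C_{j-1}\big)(t)\,,\qquad \tfrac12\big((1-\epsilon a_j)C_j-b_jA_{j+1}\big)(t)\,.
\end{align}
Take $n$ labelled flips at times $t_1<\dots<t_n<T$, and sites $i_1<\dots<i_{2l}$. List the $n$ pairs in time order, followed by $A_{i_1}(T),\dots,A_{i_{2l}}(T)$, and call the members of this list $\Phi_1,\dots,\Phi_{2n+2l}$.

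Our first result, proved in Appendix~\ref{A}, is that \emph{for all couplings with $\gamma_*\le1$ and every initial configuration,}
\begin{align}\label{pfaffian}
 \Big\langle s_{i_1}(T)\cdots s_{i_{2l}}(T)\prod_{k=1}^n d\mathcal N_{j_k}^{\epsilon_k}(t_k)\Big\rangle
 =\Pf\big[\langle\Phi_k\Phi_{k'}\rangle\big]_{k<k'}\;dt_1\cdots dt_n\,.
\end{align}
The bracket denotes the antisymmetric matrix with the indicated entries above the diagonal.

For $n=0$ we recover the known Pfaffian form, $\Pf[r_{i_ki_{k'}}]$, of the equal time correlators. For $l=0$ we learn that the labelled flips are a Pfaffian point process in spacetime. The number of flips in a bounded region is at most a Poisson variable, so these densities determine the law of the history, and with it every correlator at any number of times. For instance, if $\mathcal N(t)$ is the number of flips of the spin at the origin, then at every finite time
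\begin{align}
 \big\langle z^{\mathcal N(t)}\big\rangle=\sum_{n\ge0}(z-1)^n\sum_{\epsilon_1,\dots,\epsilon_n}\ \int\limits_{0<t_1<\dots<t_n<t}\Pf\big[\langle\Phi_k\Phi_{k'}\rangle\big]\,dt_1\cdots dt_n\,,
\end{align}
with all $j_k=0$. The value at $z=0$ is the persistence probability.

We next ask for the long time behavior,
\begin{align}\label{limits}
 \psi(z)=\lim_{t\to\infty}\frac1t\log\big\langle z^{\mathcal N(t)}\big\rangle\,,\qquad
 \theta=-\psi(0)=-\lim_{t\to\infty}\frac1t\log\text{Prob}\big(\mathcal N(t)=0\big)\,.
\end{align}
In Appendix~\ref{B} we show that if $\gamma_*<1$, this limit exists for all $z\ge0$, does not depend on the initial state, and is a frequency integral of the logarithm of a $4\times4$ determinant. For the uniform chain the determinant is evaluated in Appendix~\ref{C}. To write the answer, set
\begin{align}\label{defs}
 \mu=\sqrt{1-\gamma_e^2}\,,\quad m=\gamma_e^2-\gamma_o^2\,,\quad
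 \Delta=\sqrt{1-m\sin^2\phi}\,,\quad \rho=\frac{4\sin^2\phi}{(1+\Delta)^2}\,.
\end{align}

Our second result is that \emph{on the uniform infinite chain with $|\gamma_e|,|\gamma_o|<1$, for every initial distribution, the persistence rate is}
\begin{align}\label{theta}
 \theta=\frac{1-\gamma_e^2}{\pi}\int_0^{\pi/2}\frac{\sqrt{1-(\gamma_e^2-\gamma_o^2)\sin^2\phi}}{1-\gamma_e^2\sin^2\phi}\,d\phi\,,
\end{align}
\emph{and for every $z\ge0$,}
\begin{align}
 \psi(z)&=-\theta+\frac1{2\pi}\int_0^{\pi/2}\frac{1-m\sin^4\phi}{\Delta\sin^2\phi}\,\log E(z)\,d\phi\,,\label{psi}\\
 E(z)&=\Big(1-\tfrac14|m|\rho z^2\Big)^2+\rho z^2\Big[\Delta^2\big(1+\mu^2\tan^2\phi\big)-\min(\gamma_e^2,\gamma_o^2)\Big]\,.\label{E}
\end{align}

The square bracket in \eqref{E} is strictly positive, and $\psi$ is analytic for $z>0$. By the G\"artner--Ellis theorem~\cite{DZ}, $\mathcal N(t)/t$ then obeys a large deviation principle with rate function $I(u)=\sup_{z>0}[u\log z-\psi(z)]$. The mean flip rate is
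\begin{align}\label{nu}
 \nu=\psi'(1)=\frac\mu2\,,
\end{align}
in agreement with the stationary average $\frac12(1-\gamma_e\zeta)$ of \eqref{rate}. It does not depend on $\gamma_o$. Neither do the stationary state and the relaxation time of the uniform magnetization~\cite{Godreche,WSS}. The persistence rate does, as we now describe.

\vskip 0.1in
\noindent\textbf{(0) \textit{Reciprocal chain:}} for $\gamma_o=0$, formula \eqref{theta} becomes
\begin{align}\label{glauber}
 \theta=\frac{1-\gamma_e^2}{\pi}\,\mathbf K(\gamma_e)\,,
\end{align}
where $\mathbf K$ is the complete elliptic integral of the first kind with modulus $\gamma_e$. This is the persistence rate of Glauber's original model at every positive temperature. The integrand of \eqref{theta} is strictly increasing in $|\gamma_o|$, so at fixed $\gamma_e$ the reciprocal chain is the most persistent one.

\vskip 0.1in
\noindent\textbf{(I) \textit{The three phases:}} substituting $\cot\phi=\mu\xi$ in \eqref{theta} gives
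\begin{align}\label{ratio}
 \frac\theta\nu=\frac2\pi\int_0^\infty\frac{d\xi}{1+\xi^2}\sqrt{1-\frac{m}{1+\mu^2\xi^2}}\,.
\end{align}
Therefore $\theta-\nu$ has the sign of $-m$:
\begin{align}\label{phases}
\begin{aligned}
 &|\gamma_e|>|\gamma_o|\,,&&\text{overdamped}\,,&&\theta<\nu\,,\\
 &|\gamma_e|=|\gamma_o|\,,&&\text{critically damped}\,,&&\theta=\nu\,,\\
 &|\gamma_e|<|\gamma_o|\,,&&\text{underdamped}\,,&&\theta>\nu\,.
\end{aligned}
\end{align}
A Poisson process has $\theta=\nu$. Long quiet intervals are thus exponentially more likely than Poisson in the overdamped phase, and exponentially less likely in the underdamped phase. The phases of~\cite{WSS} can be told apart by watching one spin.

\vskip 0.1in
\noindent\textbf{(II) \textit{Critical damping:}} here $\psi(z)=\nu(z-1)$, and in the stationary state the flips of each spin are exactly a Poisson process. This is an analogue of Burke's theorem for queues~\cite{Burke}. To prove it take $b=0$, since $a=0$ is the mirror image. The spins with $j\le0$ then evolve autonomously. Their stationary law is the Ising measure, in which the bonds are independent with mean $\zeta$~\cite{Godreche}. With $B=s_{-1}s_0$ and $\gamma_e=2\zeta/(1+\zeta^2)$ we have
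\begin{align}
 (1+\zeta B)\,\tfrac12(1-\gamma_eB)=\nu\,(1-\zeta B)\,.
\end{align}
So weighting this measure by $w_0$, and then flipping $s_0$, returns $\nu$ times the same measure. Every $n$-flip density at the origin therefore equals $\nu^n$. By \eqref{phases}, the flips are not Poisson in either of the other phases.

\vskip 0.1in
\noindent\textbf{(III) \textit{Low temperature:}} as $\mu\to0$ with $g=|\gamma_o|/\mu$ fixed,
\begin{align}\label{scaling}
 \theta=\frac{\mu^2}\pi\left[\log\frac4{\mu\sqrt{1+g^2}}+g\arctan g+o(1)\right].
\end{align}
If instead $\gamma_o\ne0$ is fixed, \eqref{ratio} gives $\theta\simeq|\gamma_o|\mu/2$. Finally, if we fix $J\ne0$ and $K$ and send $\beta\to\infty$, then \eqref{scaling} and \eqref{ratio} give
\begin{align}
 \theta\simeq\frac{8\beta|J|}{\pi}\,e^{-4\beta|J|}\quad(K=0)\,,\qquad\qquad
 \theta\simeq e^{-2\beta|J|}\quad(K\ne0)\,.
\end{align}
Any non-reciprocal coupling halves the activation energy, from the cost of a pair of walls to the cost of a single wall.

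\vskip 0.1in
In~\cite{WSS}, non-reciprocity acts on the low energy correlators largely as a boost. For a spin at rest this boost has a definite consequence. Walls are carried past the spin instead of diffusing to it, and \eqref{scaling} describes the crossover between the two mechanisms. We have determined the exponential rates in \eqref{limits} but not their prefactors. Zero temperature is covered by \eqref{pfaffian}, but not by our long time analysis.

\appendix

\section{A quick tour of the fermions}\label{A}

\subsubsection*{\ul{\it Graphical construction}}

We use the noisy voter representation of the dynamics, as in~\cite{CPS}, with signs included. Each site is updated at the times of an independent Poisson process of rate one. An update at $j$ does one of three things:
\begin{itemize}
\item with probability $|a_j|$, it sets $s_j=\sgn(a_j)s_{j-1}$;
\item with probability $|b_j|$, it sets $s_j=\sgn(b_j)s_{j+1}$;
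\item otherwise it is a \emph{noise} update, which sets $s_j$ to a fair random sign.
\end{itemize}
This reproduces \eqref{rate}. The value of a spin is found by following the copying updates backward, until we reach a noise update or time zero.

The finite chain on $[-N,N]$ is defined by setting $a_{-N}=b_N=0$. We couple it to the infinite chain by turning the updates which would copy from outside into noise updates. In a bounded spacetime window, the two chains agree with probability tending to one as $N\to\infty$. The flip counts are bounded by Poisson variables, so the left side of \eqref{pfaffian} converges as a measure in the times. The right side converges boundedly, because $r_{ik}$ converges and each row of $G$ converges in $\ell^1$. It is therefore enough to prove \eqref{pfaffian} on a finite chain, for flips away from the ends.

\subsubsection*{\ul{\it A flip is a product of two fermions}}

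Operators act on functions of the configuration. Let $Z_j$ multiply by $s_j$, let $X_j$ reverse $s_j$ in the argument, and define
\begin{align}
 A_j=\Big(\prod_{i<j}X_i\Big)Z_j\,,\qquad C_j=A_jX_j\,.
\end{align}
Distinct members of this family anticommute, and
\begin{align}
 A_j^2=1\,,\qquad C_j^2=-1\,,\qquad A_jC_j=X_j\,,\qquad C_jA_{j+1}=Z_jZ_{j+1}\,.
\end{align}
The operator for a flip with label $\epsilon$ is the indicator of the label, times the rate, times $X_j$. It factorizes:
\begin{align}\label{F}
\begin{aligned}
 F_j^\epsilon&=\tfrac14(1+\epsilon C_{j-1}A_j)(1-\epsilon a_j-b_jC_jA_{j+1})A_jC_j\\
 &=\tfrac14(A_j+\epsilon C_{j-1})\big((1-\epsilon a_j)C_j-b_jA_{j+1}\big)\,.
\end{aligned}
\end{align}
We used that $A_j$ commutes with $C_jA_{j+1}$, and that $C_jA_{j+1}C_j=A_{j+1}$. This is the pair \eqref{pair}. The generator $L=\sum_jw_j(X_j-1)$ is quadratic,
\begin{align}\label{L}
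 L=\tfrac12\sum_j\big[A_jC_j-a_jC_{j-1}C_j-b_jA_jA_{j+1}+(b_j+a_{j+1})C_jA_{j+1}-1\big]\,,
\end{align}
where terms involving missing sites are omitted. The first three terms make up $w_jX_j$.

Let $\mathcal V$ be the linear span of the $A_j$ and $C_j$. Since $L$ is quadratic, $\Gamma(t)=e^{tL}\Gamma e^{-tL}$ lies in $\mathcal V$ whenever $\Gamma$ does. By the Markov property, the density on the left of \eqref{pfaffian} is
\begin{align}\label{product}
 \Big[e^{t_1L}F_{j_1}^{\epsilon_1}e^{(t_2-t_1)L}\cdots F_{j_n}^{\epsilon_n}e^{(T-t_n)L}s_{i_1}\cdots s_{i_{2l}}\Big](\sigma)
 =\big[\Phi_1\cdots\Phi_{2n+2l}\,1\big](\sigma)\,.
\end{align}
Here $1$ is the constant function, and we used $L1=0$ and $s_{i_1}\cdots s_{i_{2l}}=A_{i_1}\cdots A_{i_{2l}}1$.

\subsubsection*{\ul{\it Wick's theorem}}

The function on the right of \eqref{product} is even under reversal of all spins. We may thus replace evaluation at $\sigma$ by $\ell(f)=\frac12[f(\sigma)+f(-\sigma)]$.

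The $2N+1$ operators $\eta_j=A_j-C_j$ annihilate $1$. The $2N+1$ independent operators
\begin{align}
 C_j-\sigma_j\sigma_{j+1}A_{j+1}\quad(-N\le j<N)\,,\qquad \sigma_{-N}A_{-N}+\sigma_NC_N\,,
\end{align}
satisfy $\ell\circ\Gamma=0$. For the first family this follows from $\ell\circ C_jA_{j+1}=\sigma_j\sigma_{j+1}\ell$. For the last operator it follows from $(A_{-N}f)(s)=s_{-N}f(s)$ and $(C_Nf)(s)=s_Nf(-s)$.

If $\Gamma$ lies in both spans, then $\{\Gamma,\Gamma'\}=\ell(\Gamma\Gamma'1)+\ell(\Gamma'\Gamma1)=0$ for all $\Gamma'\in\mathcal V$, and so $\Gamma=0$. Hence $\mathcal V$ is the direct sum of the two spans. Split $\Phi_1$ accordingly, drop the part annihilating $\ell$, and anticommute the other part to the right. Its anticommutator with $\Phi_k$ is $\ell(\Phi_1\Phi_k1)$, so
\begin{align}
 \ell(\Phi_1\Phi_2\cdots1)=\sum_{k\ge2}(-1)^k\,\ell(\Phi_1\Phi_k1)\;\ell\big(\Phi_2\cdots\widehat{\Phi_k}\cdots1\big)\,,
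\end{align}
where the hat marks an omitted factor. This is the row expansion of a Pfaffian.

It remains to find the contractions. We have $A_j1=C_j1=s_j$ and $e^{tL}s_j=\sum_kG_{jk}(t)s_k$. Moreover
\begin{align}
 A_is_k=\sgn\big(k-i+\tfrac12\big)s_is_k\,,\qquad C_is_k=\sgn\big(k-i-\tfrac12\big)s_is_k\,.
\end{align}
Inserting these in $[e^{tL}\Gamma e^{(t'-t)L}\Gamma'1](\sigma)$ gives \eqref{contraction}, which completes the proof of \eqref{pfaffian}.

\section{Counting the flips of one spin}\label{B}

In this appendix the couplings are arbitrary, subject to $\gamma_*<1$. We fix $z\ge0$, with the convention $0^0=1$.

\subsubsection*{\ul{\it The finite chain}}

On $[-N,N]$ we have $\langle z^{\mathcal N(t)}\rangle_N=[e^{tL_z}1](\sigma)$, where $L_z=L+(z-1)w_0X_0$. The off-diagonal entries of $L_z$ are nonnegative. For $z>0$ it is irreducible. For $z=0$ it has two irreducible blocks, $s_0=\pm1$, which are exchanged by spin reversal. By the Perron--Frobenius theorem, $t^{-1}\log\langle z^{\mathcal N(t)}\rangle_N$ tends for every $\sigma$ to $\lambda_N(z)$, the largest real part of an eigenvalue of $L_z$.

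Let $H_z$ be the map $\Gamma\mapsto[L_z,\Gamma]$ on $\mathcal V$. Its eigenvalues come in $2N+1$ pairs $\pm\varepsilon_k$, and those of $L_z$ are
\begin{align}\label{spectrum}
 -\tfrac12(2N+1)+\tfrac12\sum_k\pm\,\varepsilon_k\,,
\end{align}
with all choices of signs. Indeed, for a generic quadratic operator the eigenvectors of the commutator can be normalized to canonical fermions $d_k^\pm$. The traceless part of the operator then differs from $\sum_k\varepsilon_k(d_k^+d_k^--\frac12)$ by a traceless central term, which must vanish. The general case follows by continuity of eigenvalues.

We now use $\lambda_N(1)=0$ and the elementary identity
\begin{align}
 \lim_{R\to\infty}\int_{-R}^R\log\Big|1-\frac{\varepsilon}{i\omega}\Big|\,d\omega=\pi\,|\mathrm{Re}\,\varepsilon|\,.
\end{align}
Together with \eqref{spectrum} they give
\begin{align}\label{lambdaN}
 \lambda_N(z)=\frac1{4\pi}\int_{-\infty}^\infty\log|D_N(i\omega)|\,d\omega\,,\qquad
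 D_N(p)=\frac{\det(p-H_z)}{\det(p-H_1)}\,.
\end{align}
Write $H_z=H_0+zW$. The traceless matrix $W$ involves only $C_{-1},A_0,C_0,A_1$. Therefore $D_N=\det[1-(z-1)(p-H_1)^{-1}W]$ reduces to a $4\times4$ determinant.

\subsubsection*{\ul{\it Removing the boundaries}}

From \eqref{L},
\begin{align}\label{comm}
\begin{aligned}
 {}[L,A_j]&=-C_j+(b_{j-1}+a_j)C_{j-1}-b_{j-1}A_{j-1}+b_jA_{j+1}\,,\\
 [L,C_j]&=-A_j+(b_j+a_{j+1})A_{j+1}+a_jC_{j-1}-a_{j+1}C_{j+1}\,.
\end{aligned}
\end{align}
In the basis $\eta_j,A_j$ these relations are block triangular:
\begin{align}
 [L,\eta_j]=-\sum_kM_{kj}\eta_k\,,\qquad [L,A_j]=\sum_kM_{jk}A_k+\eta_j-(b_{j-1}+a_j)\eta_{j-1}\,.
\end{align}
The rows of $M+1$ have $\ell^1$ norm at most $\gamma_*$. In the strip $|\mathrm{Re}\,p|\le(1-\gamma_*)/2$, we can therefore expand $(p\mp M)^{-1}$ in powers of $(M+1)/(1\pm p)$, with geometric convergence uniform in $N$ and $p$. Near the origin, the ends of the chain only affect terms of order at least $N-O(1)$. Hence $D_N$ converges uniformly in the strip to an analytic function $D$.

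The norm of $H_1$ is bounded uniformly in $N$, and $\tr W=0$. So $D_N=1+O(|p|^{-2})$ at large $p$, uniformly in $N$. In particular, $D$ has finitely many zeros on the imaginary axis. By Hurwitz's theorem, near each of them $D_N$ is a convergent nonvanishing function times a product of factors $p-p_k$ with convergent $p_k$. The logarithm of such a factor is integrable along the axis, with a local integral continuous in $p_k$. We conclude that
\begin{align}\label{lambda}
 \lambda(z)=\lim_{N\to\infty}\lambda_N(z)=\frac1{4\pi}\int_{-\infty}^\infty\log|D(i\omega)|\,d\omega\,.
\end{align}
This is a finite convex function of $\log z$, so it is continuous for $z>0$.

\subsubsection*{\ul{\it Exchanging the limits}}

In \eqref{lambda} the long time limit was taken first, whereas \eqref{limits} concerns the infinite chain. The exchange needs proof, since we are weighting exponentially rare histories. We show that $\psi=\lambda$.

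In the finite chain, follow the backward path from every update at the origin during $[0,t]$. Let $Y$ be the number of distinct noise updates at the sites $\pm N$ at which these paths end. Set $c=1-\gamma_*$. We claim that
\begin{align}\label{sandwich}
 \big\langle c^{Y}z^{\mathcal N(t)}\big\rangle_N\le\big\langle z^{\mathcal N(t)}\big\rangle_\infty\le\big\langle2^Yz^{\mathcal N(t)}\big\rangle_N\,.
\end{align}
Call a noise update of the finite chain an \emph{exit} if it copies from outside in the infinite chain.

For the upper bound, condition on the initial state and on all updates in $[-N,N]$, except for the signs delivered at exits. The history of $s_0$ depends on at most $Y$ of these signs. In the finite chain they are independent and fair. Whatever values the infinite chain supplies, the finite chain chooses the same ones with probability at least $2^{-Y}$.

For the lower bound, condition on the whole graphical construction of the finite chain. Each noise update at $-N$ is independently an exit with probability $|a_{-N}|/(1-|b_{-N}|)\le\gamma_*$, in terms of the original couplings. The same bound holds at $N$. With probability at least $c^Y$ none of the $Y$ updates is an exit, and then $s_0$ has the same history in both chains.

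Next we bound $Y$. Backward paths which meet stay together. Paths ending at different updates therefore use distinct updates and disjoint time intervals at each site. We apply the multivariate Mecke formula~\cite{LP}. It states that the expected sum over tuples of distinct Poisson points equals the integral, against the intensity, of the expectation with those points added.

Consider a path with $n$ copying updates followed by a noise update. Each interval of length $\tau$ between successive updates must be empty, which gives a factor $e^{-\tau}$ integrating to at most one. The copying directions contribute at most $\gamma_*^n$ in total, the last update at most one, and the starting time at most $t$. A path reaching $\pm N$ has $n\ge N$. For disjoint paths the emptiness probabilities factorize, so
\begin{align}
 \big\langle Y(Y-1)\cdots(Y-k+1)\big\rangle_N\le(\delta_Nt)^k\,,\qquad \delta_N=\sum_{n\ge N}\gamma_*^n\,.
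\end{align}
It follows that $\langle u^Y\rangle_N\le e^{(u-1)\delta_Nt}$ for every $u\ge1$.

Take $\kappa>1$ and $\kappa'=\kappa/(\kappa-1)$. H\"older's inequality gives
\begin{align}
\begin{aligned}
 \langle2^Yz^{\mathcal N}\rangle_N&\le\langle z^{\kappa\mathcal N}\rangle_N^{1/\kappa}\,\langle2^{\kappa'Y}\rangle_N^{1/\kappa'}\,,\\
 \langle z^{\mathcal N/\kappa}\rangle_N&\le\langle c^Yz^{\mathcal N}\rangle_N^{1/\kappa}\,\langle c^{-\kappa'Y/\kappa}\rangle_N^{1/\kappa'}\,.
\end{aligned}
\end{align}
By \eqref{sandwich}, every limit point of $t^{-1}\log\langle z^{\mathcal N(t)}\rangle_\infty$ lies between
\begin{align}
 \kappa\lambda_N(z^{1/\kappa})-c_\kappa\delta_N\qquad\text{and}\qquad \kappa^{-1}\lambda_N(z^\kappa)+c_\kappa\delta_N\,,
\end{align}
where $c_\kappa$ does not depend on $N$. Send $N\to\infty$ and then $\kappa\to1$. For $z>0$ both bounds tend to $\lambda(z)$ by continuity. For $z=0$ they do so because $z^\kappa=z^{1/\kappa}=0$. Only the finitely many initial configurations on $[-N,N]$ enter these bounds, so $\psi=\lambda$ for every initial distribution.

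\section{The determinant and its integrals}\label{C}

\subsubsection*{\ul{\it Reduction to two half-lines}}

We now take uniform couplings and set $q=ab=m/4$. We may assume $q\ne0$, because $D$ and the final expression for it are continuous in the couplings. For $\Gamma=\sum_j(v_jA_j-u_jC_{j-1})$, the equation $H_1\Gamma=p\Gamma$ reads, by \eqref{comm},
\begin{align}\label{recursion}
\begin{aligned}
 pu_j&=v_{j-1}-\gamma_ev_j+a(u_{j+1}-u_{j-1})\,,\\
 pv_j&=u_{j+1}-\gamma_eu_j+b(v_{j-1}-v_{j+1})\,.
\end{aligned}
\end{align}
The matrix $W$ consists exactly of the terms linking $(u_0,v_0)$ with $(u_1,v_1)$.

Let $p=i\omega$ with $\omega>0$ large, so that $p-H_0$ is invertible by a Neumann series. Given $(u_0,v_0)$, the equations with $j\ge1$ have a unique bounded solution, and we write $(u_1,v_1)^T=S(u_0,v_0)^T$. The equations with $j\le0$ likewise define a matrix $S'$ taking $(u_1,v_1)$ to $(u_0,v_0)$. On these four components, $(p-H_0)^{-1}W$ is block off-diagonal, with blocks tending to $S$ and $S'$ as $N\to\infty$. Therefore
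\begin{align}\label{DE}
 D(i\omega)=\frac{E(z)}{E(1)}\,,\qquad E(z)=\det\big(1-z^2SS'\big)\,.
\end{align}
We will show that this $E(z)$ is \eqref{E}.

For $\mathrm{Re}\,p\ge0$, let $x(p)$ be the root of smaller modulus of
\begin{align}\label{x}
 \frac1x+qx=1+p\,.
\end{align}
The two roots have product $1/q$. They have equal modulus only if $(1+p)^2$ lies on the segment from $0$ to $m$, which is impossible here. So $x$ is analytic, $|qx^2|<1$, and $x\simeq1/p$ at large $p$.

For $p=i\omega$ put $y=\bar x$, which solves \eqref{x} with $p\to-p$. Define
\begin{align}
 \rho=xy\,,\qquad\Delta=\frac{1-q\rho}{1+q\rho}>0\,,\qquad \cot\phi=\frac\omega\Delta\,.
\end{align}
Adding and subtracting the equations for $x$ and $y$ gives
\begin{align}\label{xy}
 x+y=\frac{2\rho}{1+q\rho}\,,\qquad \delta\equiv\frac{x-y}{x+y}=-\frac{i\omega}\Delta\,.
\end{align}
The identity $(x+y)^2(1-\delta^2)=4\rho$ now says that $\rho=(1+q\rho)^2\sin^2\phi$. From this, $\Delta$ and $\rho$ agree with \eqref{defs}, and
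\begin{align}\label{omega}
 \omega=\Delta\cot\phi\,,\qquad \frac{d\omega}{d\phi}=-\frac{1-m\sin^4\phi}{\Delta\sin^2\phi}<0\,.
\end{align}
So $\phi\in(0,\pi/2)$ covers each $\omega>0$ once.

\subsubsection*{\ul{\it Evaluating the determinant}}

Substitution shows that \eqref{recursion} is solved by
\begin{align}
\begin{aligned}
 (u_j,v_j)&=\chi^j\,(1,\chi)&&\text{if}\quad b\chi+a/\chi=1-p\,,\\
 (u_j,v_j)&=\chi^j\,(1-\gamma_e\chi,\ \gamma_e-\chi)&&\text{if}\quad a\chi+b/\chi=1+p\,.
\end{aligned}
\end{align}
The roots are $\chi=ay$ and $1/(by)$ in the first line, and $\chi=bx$ and $1/(ax)$ in the second. The solutions decaying to the right are eigenvectors of $S$, with eigenvalues $ay$ and $bx$. Those decaying to the left are eigenvectors of $S'$, with eigenvalues $by$ and $ax$. Define the columns and rows
\begin{align}
\begin{aligned}
 e&=(1,ay)^T\,,&\qquad f&=(\gamma_e-bx,\ \gamma_ebx-1)\,,\\
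 e'&=(by,1)^T\,,&\qquad f'&=(\gamma_eax-1,\ \gamma_e-ax)\,.
\end{aligned}
\end{align}
Then $e$ and $e'$ are the first eigenvectors, while $f$ and $f'$ annihilate the second ones. Using \eqref{xy} and $\gamma_e=a+b$,
\begin{align}
\begin{aligned}
 fe&=\gamma_e(1+q\rho)-ay-bx=\delta\,(ay-bx)\,,&\qquad f'e'&=\delta\,(by-ax)\,,\\
 fe'&=\gamma_eb(x+y)-1-b^2\rho=-\Delta(1-b^2\rho)\,,&\qquad f'e&=-\Delta(1-a^2\rho)\,.
\end{aligned}
\end{align}
The products in the first line are nonzero, since $x$ is neither real nor imaginary. Hence
\begin{align}
 S=bx+\delta^{-1}ef\,,\qquad S'=ax+\delta^{-1}e'f'\,,
\end{align}
and
\begin{align}
 \det SS'=q^2\rho^2\,,\qquad \tr SS'=(a^2+b^2)\rho-\frac{\Delta^4}{\omega^2}(1-a^2\rho)(1-b^2\rho)\,.
\end{align}
We arrive at
\begin{align}\label{E2}
 E(z)=(1-z^2a^2\rho)(1-z^2b^2\rho)+z^2\,\frac{\Delta^4}{\omega^2}\,(1-a^2\rho)(1-b^2\rho)\,.
\end{align}
To bring this to the form \eqref{E}, use $\Delta^4/\omega^2=\Delta^2\tan^2\phi$ together with
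\begin{align}\label{ids}
 (1-a^2\rho)(1-b^2\rho)=(1+q\rho)^2(1-\gamma_e^2\sin^2\phi)\,,\qquad a^2+b^2=\min(\gamma_e^2,\gamma_o^2)+2|q|\,.
\end{align}

The bracket in \eqref{E} is positive because $\Delta^2\ge\min(1,\mu^2+\gamma_o^2)>\min(\gamma_e^2,\gamma_o^2)$. Thus $E(z)>0$ for all $z\ge0$ and $\omega>0$. Both sides of \eqref{DE} are then analytic in $\omega>0$, so the equality extends from large $\omega$ to all $\omega>0$. Since $|D(i\omega)|$ is even and $E(0)=1$, equation \eqref{lambda} becomes
\begin{align}\label{psi2}
 \psi(z)=-\theta+\frac1{2\pi}\int_0^\infty\log E(z)\,d\omega\,,\qquad \theta=\frac1{2\pi}\int_0^\infty\log E(1)\,d\omega\,.
\end{align}
The first equation is \eqref{psi}, by \eqref{omega}. For $z>0$, the product $\omega^2E(z)$ has a positive limit at $\omega=0$, while $E(z)=1+O(\omega^{-2})$ at infinity. As $E$ is polynomial in $z$, it follows that $\psi$ is analytic for $z>0$.

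\subsubsection*{\ul{\it The persistence rate}}

By \eqref{xy},
\begin{align}
 |1-qx^2|^2=(1+q\rho)^2-q(x+y)^2=(1+q\rho)^2(1-m\sin^4\phi)\,.
\end{align}
Also $1+\Delta^2\tan^2\phi=(1-m\sin^4\phi)/\cos^2\phi$. So \eqref{E2} and \eqref{ids} give the factorization
\begin{align}\label{E1}
 E(1)=|1-qx^2|^2\,\big(1+\mu^2\tan^2\phi\big)\,.
\end{align}
The function $\log(1-qx^2)$ is analytic for $\mathrm{Re}\,p\ge0$ and is $O(p^{-2})$ there. Closing the contour to the right, we see that the first factor contributes nothing to \eqref{psi2}. We integrate the second factor by parts. The boundary terms vanish, and
\begin{align}
 \theta=\frac1{2\pi}\int_0^{\pi/2}\Delta\cot\phi\;\frac{d}{d\phi}\log\big(1+\mu^2\tan^2\phi\big)\,d\phi
 =\frac{\mu^2}\pi\int_0^{\pi/2}\frac{\Delta\,d\phi}{1-\gamma_e^2\sin^2\phi}\,,
\end{align}
which is \eqref{theta}.

For the mean flip rate, \eqref{DE} gives $E'(1)=2E(1)-2(1-q^2\rho^2)$, and $1-q^2\rho^2=\Delta(1+q\rho)^2$. With \eqref{omega} and \eqref{E1} we find
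\begin{align}
 \psi'(1)=\frac1\pi\int_0^{\pi/2}\left[\Big|\frac{d\omega}{d\phi}\Big|-\frac1{\sin^2\phi}+\frac{\mu^2}{1-\gamma_e^2\sin^2\phi}\right]d\phi=\frac\mu2\,.
\end{align}
The first two terms cancel on integration, because $\omega-\cot\phi$ vanishes at both ends. This proves \eqref{nu}, and its agreement with the stationary average of \eqref{rate} is an independent check on \eqref{psi}.

Finally, write $\Delta^2=(1-\gamma_e^2\sin^2\phi)+\gamma_o^2\sin^2\phi$ in \eqref{theta}, and substitute $\cot\phi=\mu\xi$ in the second term:
\begin{align}
 \frac{\pi\theta}{\mu^2}=\int_0^{\pi/2}\frac{d\phi}\Delta+g^2\int_0^\infty\frac{d\xi}{(1+\xi^2)\sqrt{1+g^2+\xi^2}\,\sqrt{1+\mu^2\xi^2}}\,.
\end{align}
The first integral is $\log(4/\sqrt{1-m})+o(1)$, with $1-m=\mu^2(1+g^2)$. The second term tends to $g\arctan g$ by dominated convergence. This proves \eqref{scaling}.

\begin{thebibliography}{99}
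\bibitem{FHLV} M.~Fruchart, R.~Hanai, P.~B.~Littlewood and V.~Vitelli, ``Non-reciprocal phase transitions,'' Nature \textbf{592}, 363 (2021).
\bibitem{FV} M.~Fruchart and V.~Vitelli, ``Nonreciprocal many-body physics,'' arXiv:2602.11111.
\bibitem{Avni} Y.~Avni, M.~Fruchart, D.~Martin, D.~Seara and V.~Vitelli, ``Nonreciprocal Ising model,'' Phys. Rev. Lett. \textbf{134}, 117103 (2025).
\bibitem{Glauber} R.~J.~Glauber, ``Time-dependent statistics of the Ising model,'' J. Math. Phys. \textbf{4}, 294 (1963).
\bibitem{Godreche} C.~Godr\`eche, ``Dynamics of the directed Ising chain,'' arXiv:1102.0141.
\bibitem{GL} C.~Godr\`eche and J.-M.~Luck, ``Single-spin-flip dynamics of the Ising chain,'' arXiv:1503.01661.
\bibitem{WSS} G.~Weiderpass, M.~Sharma and S.~Sethi, ``An exact solution for the kinetic Ising model with non-reciprocity,'' arXiv:2411.00059.
\bibitem{WSS2} G.~A.~Weiderpass, M.~Sharma and S.~Sethi, ``Solving the kinetic Ising model with non-reciprocity,'' arXiv:2410.23615.
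\bibitem{Felderhof} B.~U.~Felderhof, ``Spin relaxation of the Ising chain,'' Rep. Math. Phys. \textbf{1}, 215 (1971).
\bibitem{GNS} M.~D.~Grynberg, T.~J.~Newman and R.~B.~Stinchcombe, ``Exact solutions for stochastic adsorption-desorption models and catalytic surface processes,'' Phys. Rev. E \textbf{50}, 957 (1994).
\bibitem{MS} P.~Mayer and P.~Sollich, ``General solutions for multispin two-time correlation and response functions in the Glauber--Ising chain,'' J. Phys. A \textbf{37}, 9 (2004).
\bibitem{GPTZ} B.~Garrod, M.~Poplavskyi, R.~Tribe and O.~Zaboronski, ``Examples of interacting particle systems on $\mathbb Z$ as Pfaffian point processes: annihilating and coalescing random walks,'' arXiv:1507.01843.
\bibitem{GTZ} B.~Garrod, R.~Tribe and O.~Zaboronski, ``Examples of interacting particle systems on $\mathbb Z$ as Pfaffian point processes: coalescing branching random walks and annihilating random walks with immigration,'' arXiv:1605.09668.
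\bibitem{TYZ} R.~Tribe, S.~K.~Yip and O.~Zaboronski, ``One dimensional annihilating particle systems as extended Pfaffian point processes,'' arXiv:1207.0929.
\bibitem{JS} R.~L.~Jack and P.~Sollich, ``Large deviations and ensembles of trajectories in stochastic models,'' Prog. Theor. Phys. Suppl. \textbf{184}, 304 (2010).
\bibitem{PS} V.~Popkov and G.~M.~Sch\"utz, ``Large deviation functions in a system of diffusing particles with creation and annihilation,'' Phys. Rev. E \textbf{84}, 021131 (2011).
\bibitem{FP} J.~Farago and E.~Pitard, ``Injected power fluctuations in 1D dissipative systems,'' J. Stat. Phys. \textbf{128}, 1365 (2007).
\bibitem{BMS} A.~J.~Bray, S.~N.~Majumdar and G.~Schehr, ``Persistence and first-passage properties in non-equilibrium systems,'' arXiv:1304.1195.
\bibitem{DHP} B.~Derrida, V.~Hakim and V.~Pasquier, ``Exact exponent for the number of persistent spins in the zero-temperature dynamics of the one-dimensional Potts model,'' J. Stat. Phys. \textbf{85}, 763 (1996).
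\bibitem{DC} I.~Dornic and R.~Conte, ``Geometry of the Ising persistence problem and the universal Bonnet--Manin Painlev\'e VI distribution,'' arXiv:2603.28632.
\bibitem{CS} S.~Cueille and C.~Sire, ``Block persistence,'' Eur. Phys. J. B \textbf{7}, 111 (1999).
\bibitem{DZ} A.~Dembo and O.~Zeitouni, \emph{Large Deviations Techniques and Applications}, 2nd ed. (Springer, 1998), Theorem 2.3.6.
\bibitem{Burke} P.~J.~Burke, ``The output of a queuing system,'' Oper. Res. \textbf{4}, 699 (1956).
\bibitem{CPS} J.~T.~Cox, Y.~Peres and J.~E.~Steif, ``Cutoff for the noisy voter model,'' arXiv:1408.5122.
\bibitem{LP} G.~Last and M.~Penrose, \emph{Lectures on the Poisson Process} (Cambridge University Press, 2017), Theorem 4.4.
\end{thebibliography}

\end{document}
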